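\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue,hypertexnames=false]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\def\C{\mathbb{C}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
\def\topdf{\texorpdfstring}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{A short proof of the simplicity theorem for $L^p$-graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corti\~nas, Montero and Rodr\'\i guez proved that the $L^p$-operator algebra $\cO^p(E)$ of a countable graph is simple, or simple purely infinite, exactly when the Leavitt path algebra $L(E)$ is. We give a short proof that starts from the definitions. It rests on one estimate for scalar matrices, which shows that if every closed path has an exit, then every nonzero element of $\cO^p(E)$ can be multiplied on both sides to give a vertex.
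\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a countable directed graph $E$ and an exponent $p\in[1,\infty)$. Completing the complex Leavitt path algebra $L(E)$ with respect to its spatial representations on $L^p$-spaces gives the Banach algebra $\cO^p(E)$ of \cite{cr}. We use the terminology of \cite{cmr}. A nonzero ring is \emph{simple} if it has no proper nonzero two-sided ideal, and a nonzero Banach algebra is \emph{simple} if it has no closed one. A ring $R$ is \emph{simple purely infinite} (SPI) if it is neither zero nor a division ring and, for each $a\ne0$, the set $\{xay:x,y\in R\}$ is all of $R$. A Banach algebra is SPI if it is neither $0$ nor $\C$ and, for each $a\neq 0$, that set is dense. We give a new proof of the following theorem of Corti\~nas, Montero and Rodr\'\i guez.

\begin{thm}[{\cite[Theorem 1.1]{cmr}}]\label{thm:main}
For every countable graph $E$ and every $p\in[1,\infty)$ the following hold.
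\begin{itemize}
\item[i)] The Banach algebra $\cO^p(E)$ is simple $\iff$ the ring $L(E)$ is simple.
\item[ii)] The Banach algebra $\cO^p(E)$ is SPI $\iff$ the ring $L(E)$ is SPI.
\item[iii)] $\cO^p(E)$ is simple and not SPI $\iff$ $L(E)$ is simple and not SPI.
\end{itemize}
\end{thm}

The statement in \cite{cmr} leaves out the earlier case $p=2$ \cite{dt}, which needs no separate treatment here. Recall that $E$ satisfies \emph{Condition} (L) if each of its closed paths has an exit. The main step is the following.

\begin{thm}\label{thm:red}
Assume Condition \textup{(L)} and let $0\ne a\in\cO^p(E)$. Then $xay$ is a vertex for some $x,y\in\cO^p(E)$. If $a\in L(E)$, one can take $x,y\in L(E)$.
\end{thm}

For $a\in L(E)$ this is a case of the Reduction Theorem \cite[Theorem 2.2.11]{aas}. To reach the completion one needs to control the norms of $x$ and $y$. We observe that a homogeneous element $b\neq 0$ of $L(E)$, of any degree and over any graph, is described by finitely many rectangular scalar matrices. A row and a column that norm the largest of these give $x$ and $y$ with $xby$ a vertex and $\|x\|\,\|y\|\le 1/\|b\|$.

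Theorem \ref{thm:main} extends Phillips' theorem on $L^p$-Cuntz algebras \cite[Theorem 5.14]{ph2}. Its proof in \cite{cmr} treats acyclic and purely infinite graphs by different methods. It uses desingularization, source removal, shift maps, the Phillips--Viola theory of ideals in spatial AF algebras, monoids of idempotents and the simplicity theorem of \cite{cr}; the conclusion of Theorem \ref{thm:red} is obtained there when $L(E)$ is SPI. Bardadyn, Kwa\'sniewski and McKee \cite{bkm2} recover and extend Theorem \ref{thm:main} from general criteria for reduced groupoid Banach algebras. These apply to $\cO^p(E)$ by way of a groupoid model \cite{bkm1} and the equality of the full and reduced norms for amenable groupoids \cite[Theorem 6.19]{gl}. Gardella and Tinghammar \cite[Theorem B]{gt} prove a Cuntz--Krieger uniqueness theorem using desingularization and spatial AF algebras; for countable graphs it is also immediate from Theorem \ref{thm:red}. None of these tools is needed below, and neither are the graph-theoretic criteria for $L(E)$ to be simple or SPI. Apart from elementary functional analysis, we use only the basic properties of $L(E)$ and of its norm listed in Section \ref{sec:prelis}.

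Several of the ideas are borrowed. The plan of isolating a Fourier coefficient, removing the other degrees by compressing with a path, and summing a Neumann series is due to Cuntz \cite{cuntz}, and is also that of \cite{ph2} and \cite{cmr}. For $C^*$-algebras it is customary to split the degree zero part into matrix blocks and to compress to where the norm is attained; see for instance \cite{bprs} and \cite{et}. Lemma \ref{lem:matrix} is a rectangular variant of one implication in \cite[Theorem 7.2]{ph1}. The commutative corner in Proposition \ref{prop:simple} is the usual reason why simplicity forces Condition (L). Lemma \ref{lem:algspi} goes back to Abrams and Aranda Pino \cite{aap} (see \cite[Theorem 3.1.10]{aas}); we include a proof.

After fixing notation in Section \ref{sec:prelis}, we prove Theorem \ref{thm:red} in Section \ref{sec:red}. Section \ref{sec:simple} compares the two notions of simplicity, and Section \ref{sec:spi} shows that pure infiniteness passes from $\cO^p(E)$ to $L(E)$. Theorem \ref{thm:main} is deduced in Section \ref{sec:final}.

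\section{Preliminaries}\label{sec:prelis}

Write $E^0$ and $E^1$ for the sets of vertices and edges, and $s,r\colon E^1\to E^0$ for the source and range maps. The algebra $L(E)$ is generated by pairwise orthogonal idempotents $v\in E^0$ and elements $e,e^*$ ($e\in E^1$), subject to
\[
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e)\qquad (e,f\in E^1)
\]
and to
\begin{equation}\label{eq:ck}
v=\sum_{s(e)=v}ee^*\qquad\text{whenever } s^{-1}(v)\text{ is finite and nonempty.}
\end{equation}
It has a conjugate-linear involution that fixes the vertices and exchanges $e$ and $e^*$, and a grading $L(E)=\bigoplus_{n\in\Z}L(E)_n$ in which $v$, $e$, $e^*$ have degrees $0$, $1$, $-1$. Vertices are nonzero in $L(E)$. See \cite[Chapters 1 and 2]{aas}.

A \emph{path} of length $|\alpha|=l$ is a finite sequence of edges $\alpha=e_1\cdots e_l$ with $r(e_i)=s(e_{i+1})$; it goes from $s(\alpha)=s(e_1)$ to $r(\alpha)=r(e_l)$. The paths of length $0$ are the vertices. A \emph{monomial} is an element $\alpha\beta^*$, where $\alpha,\beta$ are paths with the same range. The relations give
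\begin{equation}\label{eq:prod}
\alpha^*\beta=\begin{cases}\mu&\text{if }\beta=\alpha\mu\text{ for a path }\mu,\\ \mu^*&\text{if }\alpha=\beta\mu\text{ for a path }\mu,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
So paths are nonzero, a product of monomials is zero or a monomial, and the monomials span $L(E)$. The idempotents $\alpha\alpha^*$ span a commutative subalgebra $D$, and $\alpha D\alpha^*\subset D$ for each path $\alpha$.

A path $c=e_1\cdots e_l$ is \emph{closed} if $l\geq 1$ and $s(c)=r(c)$. It has an \emph{exit} if, for some $i$, the vertex $s(e_i)$ emits an edge $f\ne e_i$. In that case the path $\tau=e_1\cdots e_{i-1}f$ satisfies
\begin{equation}\label{eq:exit}
s(\tau)=s(c),\qquad \tau^*c=0=c^*\tau.
\end{equation}

Let $X$ be a $\sigma$-finite measure space. A homomorphism $\rho\colon L(E)\to\cB(L^p(X))$ is \emph{spatial} if each $\rho(v)$ is multiplication by a characteristic function and each $\rho(e)$ is a spatial partial isometry with reverse $\rho(e^*)$, in the sense of \cite[Section 6]{ph1}. The supremum $\|b\|$ of $\|\rho(b)\|$ over all spatial $\rho$ is a norm on $L(E)$, and $\cO^p(E)$ is the completion \cite[Sections 4 and 7]{cr}. We need two consequences of the definition.
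\begin{itemize}
\item[(S1)] If $\rho$ is spatial and $\alpha$ is a path, then $\rho(\alpha)$ and $\rho(\alpha^*)$ are contractions, and $\rho(\alpha\alpha^*)$ is multiplication by a characteristic function \cite[Section 4]{cr}.
\item[(S2)] For $|z|=1$, the automorphism $\gamma_z$ that multiplies $L(E)_n$ by $z^n$ is isometric. Indeed $\rho\circ\gamma_z$ is spatial whenever $\rho$ is, as only the phase factors change.
\end{itemize}
By (S2) and density, $\gamma_z$ extends to $\cO^p(E)$ and $z\mapsto\gamma_z(a)$ is continuous for each $a$. Integration against normalized Haar measure on the circle defines contractions
\[
\Phi_n(a)=\int z^{-n}\gamma_z(a)\,dz\qquad(n\in\Z)
\]
which extend the projections $L(E)\to L(E)_n$. Moreover
\begin{equation}\label{eq:fourier}
a\ne0\ \Longrightarrow\ \Phi_n(a)\ne0\text{ for some }n.
\end{equation}
To see this, take a bounded functional $\phi$ with $\phi(a)\ne0$. The numbers $\phi(\Phi_n(a))$ are the Fourier coefficients of the nonzero continuous function $z\mapsto\phi(\gamma_z(a))$.

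Finally, if $u$ is an idempotent of a Banach algebra $\fB$, the Neumann series shows that any element of $u\fB u$ at distance less than $1$ from $u$ is invertible in $u\fB u$.

\section{Reduction to a vertex}\label{sec:red}

Call a finite family $(u_i)_{i\in I}$ in $L(E)$ \emph{disjoint} if $u_i^*u_j=0$ for $i\ne j$ and each $u_i$ has the form $\alpha q$, with $\alpha$ a path and $q=q^2=q^*\in D$. For example, finitely many distinct paths of the same length form a disjoint family. For a scalar $I\times J$ matrix $T$, we write $\|T\|$ for its norm as an operator $\ell^p(J)\to\ell^p(I)$.

\begin{lem}\label{lem:matrix}
If $(u_i)_{i\in I}$ and $(t_j)_{j\in J}$ are disjoint families and $T$ is a scalar $I\times J$ matrix, then $\big\|\sum_{i,j}T_{ij}u_it_j^*\big\|\le\|T\|$.
\end{lem}

\begin{proof}
Let $L(E)$ act on $L^p(X)$ through a spatial representation. By (S1), $D$ acts by multiplication operators, so its idempotents act by characteristic functions. In particular $u_i$ and $t_j^*$ are contractions. We have $u_i=(u_iu_i^*)u_i$, and the $u_iu_i^*$ are orthogonal idempotents of $D$, so the ranges of the $u_i$ are supported on disjoint sets. Likewise $t_j^*=t_j^*(t_jt_j^*)$, so $\sum_j\|t_j^*\xi\|^p\le\sum_j\|t_jt_j^*\xi\|^p\le\|\xi\|^p$ for $\xi\in L^p(X)$. Hence
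\[
\Big\|\sum_{i,j}T_{ij}u_it_j^*\xi\Big\|^p\le\int_X\sum_i\Big|\sum_jT_{ij}\,t_j^*\xi\Big|^p\le\|T\|^p\int_X\sum_j|t_j^*\xi|^p\le\|T\|^p\|\xi\|^p.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:homog}
Let $n\in\Z$ and $0\ne b\in L(E)_n$. There are homogeneous $x,y\in L(E)$ such that $xby$ is a vertex and $\|x\|\,\|y\|\le1/\|b\|$.
\end{lem}

\begin{proof}
Write $b$ as a linear combination of monomials $\alpha\beta^*$ of degree $n$. Let $F$ be the finite set of edges that occur in them, and $N$ the largest of the lengths $|\beta|$. For $v\in E^0$ define self-adjoint idempotents of $D$ by
\[
q_{k,v}=v-\sum_{e\in F,\ s(e)=v}ee^*\quad(0\le k<N),\qquad q_{N,v}=v.
\]
A monomial with $|\beta|=k<N$ and $r(\beta)=v$ can be expanded as
\[
\alpha\beta^*=\alpha q_{k,v}\beta^*+\sum_{e\in F,\ s(e)=v}(\alpha e)(\beta e)^*.
\]
Expand the new monomials in the same way until length $N$ is reached. This gives
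\[
b=\sum_{(k,v)}\ \sum_{\alpha\in I_{k,v},\ \beta\in J_{k,v}}T^{k,v}_{\alpha\beta}\,(\alpha q_{k,v})(\beta q_{k,v})^*
\]
for some scalar matrices $T^{k,v}$. Here $(k,v)$ runs over finitely many pairs with $q_{k,v}\ne0$, and $I_{k,v}$ and $J_{k,v}$ are the sets of paths with edges in $F$ and range $v$, of lengths $k+n$ and $k$ respectively.

The elements $\alpha q_{k,v}$, for all these $(k,v)$ and all $\alpha\in I_{k,v}$, form a disjoint family. Indeed, let $\alpha\in I_{k,v}$ and $\alpha'\in I_{k',v'}$ be distinct, with $k\le k'$. By \eqref{eq:prod}, either $\alpha^*\alpha'=0$, or $k<k'\le N$ and $\alpha^*\alpha'$ is a path that begins with an edge of $F$. In both cases $q_{k,v}\alpha^*\alpha'=0$. The case $k>k'$ follows by taking adjoints. The same argument applies to the $\beta q_{k,v}$. So Lemma \ref{lem:matrix}, applied to the block diagonal matrix $\bigoplus T^{k,v}$, gives
\[
\|b\|\le M:=\max_{(k,v)}\|T^{k,v}\|.
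\]

Fix a pair $(k,v)$ where the maximum is attained, and drop it from the notation. There is a path $\mu$ starting at $v$ with $q\mu=\mu$. If $q=v$, take $\mu=v$. Otherwise $v$ emits an edge of $F$; since $q\ne0$, relation \eqref{eq:ck} shows that it also emits an edge outside $F$, which we take as $\mu$. Put $w=r(\mu)$. By disjointness,
\[
(\alpha\mu)^*b(\beta\mu)=\mu^*(\alpha q)^*b(\beta q)\mu=T_{\alpha\beta}\,\mu^*q\mu=T_{\alpha\beta}\,w\qquad(\alpha\in I,\ \beta\in J).
\]
Choose a row $\eta$ and a column $\zeta$, both of operator norm $1$, with $\eta T\zeta=M$, and set
\[
x=\frac1M\sum_{\alpha\in I}\eta_\alpha(\alpha\mu)^*,\qquad y=\sum_{\beta\in J}\zeta_\beta\,\beta\mu.
\]
These elements are homogeneous and $xby=w$. Lemma \ref{lem:matrix}, with $\{w\}$ as one of the two families, gives $\|x\|\le1/M\le 1/\|b\|$ and $\|y\|\le1$.
\end{proof}

\begin{lem}\label{lem:kill}
Assume Condition \textup{(L)}. Let $w\in E^0$ and let $d$ be a linear combination of monomials of nonzero degree. Then $\sigma^*d\sigma=0$ for some path $\sigma$ starting at $w$.
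\end{lem}

\begin{proof}
If $m$ is a monomial and $\sigma$ a path, then $\sigma^*m\sigma$ is zero or a monomial of the same degree. So we can remove the terms of $d$ one at a time, extending $\sigma$ at each step, and it suffices to treat $d=\alpha\beta^*$. Taking adjoints, we may assume $|\alpha|>|\beta|$. If $s(\beta)\ne w$, take $\sigma=w$. Otherwise $\beta^*d\beta=\beta^*\alpha$ is zero or a closed path $c$ based at $r(\beta)$. Take $\sigma=\beta$ in the first case, and $\sigma=\beta\tau$ with $\tau$ as in \eqref{eq:exit} in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
By \eqref{eq:fourier} there is an $n$ with $\Phi_n(a)\ne0$. Any $b\in L(E)$ close enough to $a$ satisfies
\[
\|a-b\|<\|\Phi_n(b)\|.
\]
Fix such a $b$, taking $b=a$ if $a\in L(E)$. Lemma \ref{lem:homog} gives homogeneous $x,y\in L(E)$ and a vertex $w$ with $x\Phi_n(b)y=w$ and $\|x\|\,\|y\|\le1/\|\Phi_n(b)\|$. Then $x\Phi_m(b)y\in L(E)_{m-n}$ for all $m$, so Lemma \ref{lem:kill} applies to $d=xby-w$. We obtain a path $\sigma$, from $w$ to some vertex $v$, with
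\[
\sigma^*xby\sigma=\sigma^*w\sigma=v.
\]
This settles the case $a\in L(E)$. In general, $\sigma^*xay\sigma$ lies in $v\cO^p(E)v$ and
\[
\|\sigma^*xay\sigma-v\|\le\|x\|\,\|a-b\|\,\|y\|<1.
\]
Hence it has an inverse $z$ in $v\cO^p(E)v$, and $(z\sigma^*x)a(y\sigma)=v$.
\end{proof}

\section{\topdf{$\cO^p(E)$}{Op(E)} simple if and only if \topdf{$L(E)$}{L(E)} simple}\label{sec:simple}

\begin{prop}\label{prop:simple}
If either the ring $L(E)$ or the Banach algebra $\cO^p(E)$ is simple, then both are, and $E$ satisfies Condition \textup{(L)}.
\end{prop}

\begin{proof}
The closure of an ideal of $L(E)$ is an ideal of $\cO^p(E)$. So under either hypothesis both algebras are nonzero and
\begin{equation}\label{eq:dense}
\text{every nonzero ideal of $L(E)$ is dense in $\cO^p(E)$.}
\end{equation}

\emph{Step 1: Condition \textup{(L)} holds.} Suppose that $c$ is a closed path without exits, based at $v$. Each vertex on $c$ emits a single edge. So there is just one path of each length starting at $v$, and by \eqref{eq:ck}, $\mu\mu^*=s(\mu)$ for every path $\mu$ starting on $c$. It follows that the paths from $v$ to $v$ are commuting units of $vL(E)v$, whose inverses are their adjoints. Together with their inverses they generate $vL(E)v$, since a monomial $\alpha\beta^*$ in this algebra equals $(\alpha\mu)(\beta\mu)^*$ for a path $\mu$ from $r(\alpha)$ back to $v$. Thus the unital Banach algebra $\fB=v\cO^p(E)v$ is commutative.

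Take $\lambda$ in the spectrum of $c$ in $\fB$. The element $a=c-\lambda v$ of $L(E)$ is nonzero, because $c$ has positive degree. By \eqref{eq:dense}, $vL(E)aL(E)v$ is dense in $\fB$, so it contains a unit of $\fB$. But it is contained in $a\fB$, and $a$ is not invertible. This is a contradiction.

\emph{Step 2: $\cO^p(E)$ is simple.} By Theorem \ref{thm:red}, a nonzero closed ideal contains a vertex. So its intersection with $L(E)$ is nonzero, and hence dense in $\cO^p(E)$.

\emph{Step 3: $L(E)$ is simple.} By Theorem \ref{thm:red}, it suffices to show that the ideal $I$ of $L(E)$ generated by a vertex $v$ contains every vertex $w$. This ideal is spanned by monomials, so by \eqref{eq:dense} there is a linear combination $b$ of monomials $m_1,\dots,m_l\in I$ with $\|w-b\|<1$. Writing $1$ for a formal unit, put
\[
z=w\prod_{i=1}^l(1-m_i^*m_i)\in w+I.
\]
The factors commute, since $w$ and the $m_i^*m_i$ lie in $D$, and $m_i(1-m_i^*m_i)=0$. So $bz=0$ and $z=(w-b)z$. As $\|w-b\|<1$, this forces $z=0$, whence $w\in I$.
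\end{proof}

\section{\topdf{$\cO^p(E)$}{Op(E)} SPI implies \topdf{$L(E)$}{L(E)} SPI}\label{sec:spi}

\begin{lem}\label{lem:closed}
If $\cO^p(E)$ is SPI, then $E$ has a closed path.
\end{lem}

\begin{proof}
Suppose it has none. As $\cO^p(E)$ is neither $0$ nor $\C$, there are distinct vertices $v$ and $w$; put $u=v+w$. By pure infiniteness and density, $u$ is a limit of elements $xvy$ with $x,y\in L(E)$. This remains true if we replace $x$ and $y$ by $uxu$ and $uyu$. So there are $x,y\in uL(E)u$ with $\|xvy-u\|<1$.

The algebra $B$ generated by $v,w,x,y$ has unit $u$ and lies in the span of the monomials of a finite subgraph. That subgraph has no closed paths, so it has finitely many paths, and $B$ is finite dimensional. In particular $B$ is complete, so $xvy$ is invertible in $B$. In a finite dimensional algebra every factor of a unit is a unit. Thus $v$ is invertible in $B$, which contradicts $vw=0$.
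\end{proof}

\begin{lem}\label{lem:algspi}
If $L(E)$ is simple and $E$ has a closed path $c$, then $L(E)$ is SPI.
\end{lem}

\begin{proof}
Condition (L) holds by Proposition \ref{prop:simple}; let $\tau$ be as in \eqref{eq:exit}. Since $\tau^*c=0$, $L(E)$ is not a division ring. By Theorem \ref{thm:red}, it remains to show that for each vertex $v$, every $b\in L(E)$ has the form $xvy$ with $x,y\in L(E)$.

By simplicity, $s(c)$ is a finite sum of terms $zv\alpha\beta^*$ with $z\in L(E)$. Multiply this sum on the right by $c^k$, with $k$ larger than all the lengths $|\beta|$. As $c^k\ne0$, one of the elements $\nu=v\alpha\beta^*c^k$ is nonzero, and by \eqref{eq:prod} it is a path from $v$ to $s(c)$. By \eqref{eq:exit}, the paths $\mu_i=\nu c^i\tau$ ($i\ge1$) satisfy $\mu_i^*v\mu_j=\delta_{i,j}\,r(\tau)$. Using simplicity again, write $b=\sum_{i=1}^lx_ir(\tau)y_i$. Then
\[
b=\Big(\sum_{i=1}^lx_i\mu_i^*\Big)\,v\,\Big(\sum_{j=1}^l\mu_jy_j\Big).\qedhere
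\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

\begin{proof}
Part i) is contained in Proposition \ref{prop:simple}. If $\cO^p(E)$ is SPI, then it is simple. So $L(E)$ is simple by i), and SPI by Lemmas \ref{lem:closed} and \ref{lem:algspi}.

Conversely, suppose that $L(E)$ is SPI. Then $\cO^p(E)$ is neither $0$ nor $\C$, because it contains $L(E)$, and Condition (L) holds by Proposition \ref{prop:simple}. Let $0\ne a\in\cO^p(E)$. By Theorem \ref{thm:red}, the set $\{xay:x,y\in\cO^p(E)\}$ contains a vertex $v$. Hence it contains $\{xvy:x,y\in L(E)\}=L(E)$, which is dense. This proves ii), and iii) follows from i) and ii).
\end{proof}

\end{document}
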